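# Murphy's law for point counts of nested Hilbert schemes on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the number of $\mathbb F_q$-points of any scheme of finite type over $\mathbb Z$ is a $\mathbb Q(q)$-linear combination of the point counts of punctual nested Hilbert schemes of a smooth surface. So the motives of these schemes are not always polynomials in $\mathbb L$, and the schemes do not always have affine pavings. It also follows that the number of conjugacy classes of a parabolic subgroup of $GL_n(\mathbb F_q)$ is not always a polynomial in $q$. This disproves the generalisations of Higman's conjecture stated by Evseev and by Mozgovoy. In addition, we give the motivic refinement of the rationality theorem of Fasola, Graffeo, Lewański and Ricolfi, and we show that three-step nested Hilbert schemes of surfaces can be reducible.

## 1. Introduction

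For $\mathbf n=(n_1\le\dots\le n_\ell)$, the punctual nested Hilbert scheme $\mathrm{Hilb}_0^{\mathbf n}$ parametrises chains of ideals $I_1\supset\dots\supset I_\ell$ in $k[[x,y]]$ with $I_i$ of colength $n_i$. We regard it over $\mathbb Z$, as the scheme of flags of ideals in $\mathbb Z[x,y]/(x,y)^{n_\ell}$, and put
$$N_{\mathbf n}(q)=\#\mathrm{Hilb}_0^{\mathbf n}(\mathbb F_q).$$

For $\mathbf d=(d_1,\dots,d_\ell)$, let $\mathfrak p_{\mathbf d}$ be the algebra of block upper triangular matrices over $\mathbb F_q$ with block sizes $d_i$, and let $P_{\mathbf d}$ be its unit group. We write

- $k_{\mathbf d}(q)$ for the number of conjugacy classes of $P_{\mathbf d}$;
- $\rho_{\mathbf d}(q)$ for the number of its unipotent classes;
- $c_{\mathbf d}(q)$ for the number of commuting nilpotent pairs in $\mathfrak p_{\mathbf d}$, divided by $|P_{\mathbf d}|$.

### Previous results

**Motives.** The motive of $\mathrm{Hilb}_0^{\mathbf n}$ has been computed for $\ell=1$ [ES, Gö], for $(n,n+1)$ [Ch], and for $(n,n+2)$ and $(n,n+1,n+2)$ [Bo]. Fasola, Graffeo, Lewański and Ricolfi [FGLR] computed it for $(2,n)$ and $(3,n)$. In each case it is a polynomial in $\mathbb L=[\mathbb A^1]$. To our knowledge, no non-polynomial example was known.

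The paper [FGLR] also proves that, for fixed gaps $n_{i+1}-n_i$, the series of Euler characteristics is a rational function times Euler's product. It asks for a motivic refinement.

**Conjugacy classes.** Evseev [Ev, Conjecture 1] stated the conjecture that every $\rho_{\mathbf d}$ is a polynomial in $q$. He proved it for $\sum d_i\le6$, and for $\ell=2$ with one block of size at most $6$. Mozgovoy [Mo] extended the conjecture to all acyclic quivers. The case $\mathbf d=(1,\dots,1)$ is equivalent to Higman's conjecture on unitriangular groups, which is verified up to size $16$ [PS]. Non-polynomial behaviour was known in the different setting of pattern groups [HP].

**Irreducibility.** The nested Hilbert scheme $S^{[\mathbf n]}$ of a smooth connected surface is irreducible for $\ell\le2$ [GRS] and can be reducible for $\ell=4$ [GGGL]. The case $\ell=3$ is stated as open in [GGGL, GL].

### New results

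**Theorem A.** *Let $X$ be a scheme of finite type over $\mathbb Z$. There are tuples $\mathbf n_1,\dots,\mathbf n_s$ and polynomials $\alpha,\alpha_1,\dots,\alpha_s\in\mathbb Z[q]$, with $\alpha\ne0$, such that*
$$\alpha(q)\,\#X(\mathbb F_q)=\sum_i\alpha_i(q)\,N_{\mathbf n_i}(q)\qquad\text{for all prime powers }q.$$
*The same holds with the functions $c_{\mathbf d}$ in place of the $N_{\mathbf n}$.*

A function of $q$ is *PORC* if it is polynomial on each residue class modulo some integer.

**Corollary B.**

1. *For every prime $p$, some $N_{\mathbf n}$ is not PORC on the powers of $p$.*
2. *For every $g\ge1$, the Hodge–Deligne polynomial of some $\mathrm{Hilb}_0^{\mathbf n}$ contains a monomial $u^iv^j$ with $i-j=g$. The class of this scheme in $K_0(\mathrm{Var}_{\mathbb C})$ is not in $\mathbb Z[\mathbb L]$, and the scheme has no affine paving.*
3. *Every irreducible Galois representation occurring in the $l$-adic cohomology of a smooth projective variety over $\mathbb Q$ is, up to Tate twist, a subquotient of the cohomology of some $\mathrm{Hilb}_0^{\mathbf n}$.*

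**Corollary C.** *For every prime $p$, each of the families $(k_{\mathbf d})$, $(\rho_{\mathbf d})$, $(c_{\mathbf d})$ contains a function that is not PORC on the powers of $p$. In particular, the conjectures of Evseev and Mozgovoy above are false.*

Although the individual motives are wild, their generating series have a simple shape. Let $Q^r_{\mathbf n}$ parametrise chains of submodules of $\mathbb C[[x,y]]^r$ of colengths $n_i$, so that $Q^1_{\mathbf n}=\mathrm{Hilb}^{\mathbf n}_0$. Let $\mathcal K$ be $K_0(\mathrm{Var}_{\mathbb C})$ with $\mathbb L$ and all $\mathbb L^i-1$ $(i\ge1)$ inverted.

**Theorem D.** *For $r\ge1$ and $0\le k_1\le\dots\le k_s=K$, there is a polynomial $P\in\mathcal K[t]$ of degree at most $\binom K2$ such that*
$$\sum_{n\ge0}[Q^r_{n,n+k_1,\dots,n+k_s}]\,t^n=\frac{P(t)}{\prod_{j=1}^K(1-\mathbb L^{rj}t^j)}\;\sum_{n\ge0}[Q^r_n]\,t^n .$$

For Euler characteristics, this lowers the degree bound $\frac54K^2-2K+1$ of [FGLR] and removes the repeated factors from its higher-rank denominators.

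**Theorem E.** *For every smooth complex surface $S$, the scheme $S^{[1125,\,1375,\,1650]}$ is reducible.*

The proof of Theorem A uses long chains with varying gaps. It gives no small counterexample, and it does not decide the cases $\ell=2$ or $\mathbf d=(1,\dots,1)$. Higman's original conjecture therefore remains open.

### Method

It would not suffice to find a complicated stratum, because strata can cancel in the total count. Following the strategy of Belkale and Brosnan for graph hypersurfaces [BB], we study the linear span of all the counts. There are three steps.

1. A descending chain of ideals can simulate a sequence of ideal sheaves on the blow-up that moves both down and up. Iterating this shows that the span contains the counts of arbitrary zigzags of ideals (§3).
2. A zigzag can store labelled points of $\mathbb P^1$ (§4).
3. A zigzag can test whether a rational function takes equal values at two stored points (§5). This encodes addition and multiplication (§6).

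Theorems D and E have independent proofs, given in §§7–8.

## 2. Preliminaries

### Conventions

We identify two functions of the prime power $q$ if they agree for all but finitely many $q$. The $\mathbb Q$-valued functions then form an algebra over $\mathbb K=\mathbb Q(q)$. Let $W$ be the $\mathbb K$-span of the $N_{\mathbf n}$.

For the first assertion of Theorem A it suffices to prove $\#X(\mathbb F_q)\in W$. Indeed, we can then clear denominators and multiply by a polynomial vanishing at the finitely many exceptional $q$.

We use several graded sets that depend on $q$ and are finite in each degree. An *operator* is a linear map from the $\mathbb Q$-span of one graded piece to that of another. All formulas between operators have coefficients in $\mathbb K$ and are otherwise independent of $q$. The *mass* of a vector is the sum of its coefficients.

We often use *interpolation*: if the eigenvalues of a diagonal operator lie in a fixed finite subset of $\mathbb K$, then its eigenprojections are polynomials in it over $\mathbb K$.

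### Operators on ideals

Let $R=\mathbb F_q[[x,y]]$, with maximal ideal $\mathfrak m$. Let $R_a$ be the space of forms of degree $a$. An *ideal* means a proper ideal $I\subset R$ of finite colength $|I|$. Put $\mu(I)=\dim I/\mathfrak mI$. The Hilbert–Burch theorem gives
$$\dim\,(I:\mathfrak m)/I=\mu(I)-1,\qquad I\subset\mathfrak m^{\mu(I)-1}.\tag{1}$$

For $d\ge0$ and $f\in R$ define
$$T_dI=\sum_{\substack{J\subset I\\|J|=|I|+d}}J,\qquad D_dI=\sum_{\substack{\mathfrak mI\subset J\subset I\\|J|=|I|+d}}J,\qquad U^f_dI=\sum_{\substack{I\subset J\subset(I:f)\\|J|=|I|-d}}J .$$
Thus $U_d^0$ is the transpose $T_d^*$. For $d\ge1$ we have
$$\sum_{i=0}^d(-1)^iq^{\binom i2}\,T_{d-i}D_i=0.\tag{2}$$
Indeed, the coefficient of $J\subsetneq I$ is $\sum_i(-1)^iq^{\binom i2}\binom ri_q=0$, where $r=\dim I/(J+\mathfrak mI)\ge1$. So the $T_d$ and the $D_d$ are noncommutative polynomials in each other over $\mathbb K$.

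Let $\omega=(n_1,\dots,n_r)$ be any sequence of positive integers. Define $N_\omega(f)$ to be the number of sequences of ideals with $|I_i|=n_i$ such that

- $I_{i+1}\subset I_i$ when $n_{i+1}\ge n_i$;
- $I_i\subset I_{i+1}\subset(I_i:f)$ when $n_{i+1}<n_i$.

These numbers are exactly the masses of the words in the $T_d$ and $U_d^f$ applied to $\mathfrak m$. Words in the $T_d$ alone give the $N_{\mathbf n}$. The numbers $N_\omega(0)$ count unrestricted zigzags.

### Contracted ideals

Let $Y\subset\mathbb P^1_R$ be the blow-up of the closed point. Let $E\cong\mathbb P^1$ be the exceptional curve and $\mathcal E=\mathfrak m\mathcal O_Y=\mathcal O_Y(1)$ its ideal sheaf. For $a\ge0$ we have $H^0(\mathcal E^a)=\mathfrak m^a$ and $H^1(\mathcal E^a)=0$.

For $n\ge0$, let $\mathcal Y_n$ be the set of ideal sheaves $\mathcal J\subset\mathcal O_Y$ of finite subschemes of degree $|\mathcal J|=n$ over $\mathbb F_q$. By the *support* of $\mathcal J$ we mean that of the subscheme. It lies on $E$. Put
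$$C_a(\mathcal J)=H^0(Y,\mathcal E^a\mathcal J)\subset\mathfrak m^a,$$
and call $a$ the *level*. The next lemma belongs to Zariski's theory of contracted ideals [SH, Ch. 14]. We include a proof.

**Lemma 1.** *Let $a\ge1$ and $0\le n\le a$.*

*(a) For $\mathcal J\in\mathcal Y_n$, the ideal $C_a(\mathcal J)$ has colength $\binom{a+1}2+n$, and*
$$\mathfrak mC_a(\mathcal J)=C_{a+1}(\mathcal J),\qquad (C_{a+1}(\mathcal J):\mathfrak m)=C_a(\mathcal J),\qquad C_a(\mathcal J)\mathcal O_Y=\mathcal E^a\mathcal J.$$

*(b) An ideal $I$ of colength $\binom{a+1}2+n$ has $\mu(I)\le a+1$. Equality holds if and only if $I=C_a(\mathcal J)$ for some $\mathcal J\in\mathcal Y_n$.*

*Proof.* We first claim that, for any $\mathcal J$ and any $b\ge0$,
$$\dim\mathfrak m^b/C_b(\mathcal J)\ge\min(b+1,|\mathcal J|).\tag{3}$$
After extending the field, we may assume that the support lies in the chart $\operatorname{Spec}R[w]$, where $w=y/x$. Then $\mathfrak m^b/C_b(\mathcal J)$ is identified with the image of $\sum_{i\le b}Rw^i$ in $R[w]/\mathcal J$. These images grow strictly with $b$ until they fill the algebra. This proves (3).

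(a) By (3), the map $H^0(\mathcal E^b)\to H^0(\mathcal E^b/\mathcal E^b\mathcal J)$ is onto for $b\ge a-1$. This gives the colength, and also $H^1(\mathcal E^{a-1}\mathcal J)=0$. The Koszul sequence
$$0\to\mathcal E^{a-1}\mathcal J\to(\mathcal E^a\mathcal J)^{2}\to\mathcal E^{a+1}\mathcal J\to0$$
now gives the first identity. The second holds because $\mathcal E$ is invertible. For large $t$, ampleness gives $\mathcal E^tC_a(\mathcal J)=C_{a+t}(\mathcal J)\mathcal O_Y=\mathcal E^{a+t}\mathcal J$. Cancelling $\mathcal E^t$ gives the third.

(b) The colength forces $I\not\subset\mathfrak m^{a+1}$, so $\mu(I)\le a+1$ by (1). By (a), equality holds for $C_a(\mathcal J)$.

Conversely, let $\mu(I)=a+1$. Then $I\subset\mathfrak m^a$, so $I\mathcal O_Y=\mathcal E^a\mathcal J$ with $\mathcal J$ of finite colength. To prove $I=C_a(\mathcal J)$ we may extend the field. Choose coordinates so that $g(0,y)$ has order $a$ for some $g\in I$.

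Multiplication by $x$ on $R/\mathfrak mI$ has cokernel of dimension $a+1$, so its kernel also has dimension $a+1$. Hence $(\mathfrak mI:x)=I$. Every element of $\mathfrak mI$ is congruent modulo $g\mathfrak m$ to a multiple of $x$. Therefore $\mathfrak mI=xI+g\mathfrak m$, and by induction $\mathfrak m^tI=x^tI+g\mathfrak m^t$.

If $v\in C_a(\mathcal J)$, then $v\in IR[y/x]$, so $x^tv\in x^tI+g\mathfrak m^t$ for some $t$. Since $x\nmid g$, it follows that $v\in I$. Thus $I=C_a(\mathcal J)$. Finally, (3) gives $|\mathcal J|\le n$, and then (a) gives $|\mathcal J|=n$. ∎

## 3. From chains to zigzags

**Proposition 2.** *$N_\omega(0)\in W$ for every sequence $\omega$.*

Call an operator $\Phi$ from $\mathcal Y_m$ to $\mathcal Y_n$ *simulable* if there is an $s\ge0$ with the following property. For every large $a$, some $\mathbb K$-linear combination $\Psi$ of words in the $T_d$ satisfies
$$\Psi\circ C_a=C_{a+s}\circ\Phi.$$

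On ideals of colength $\binom{b+1}2+n$ with $0\le n\le b$, the operator $D_{b+1}$ acts as a *filter*. By Lemma 1, it sends $C_b(\mathcal J)$ to $C_{b+1}(\mathcal J)$ and kills every other ideal. In particular, $s$ can always be increased. So simulable operators are closed under composition and under $\mathbb K$-linear combinations.

By Lemma 1(a), $C_b(\mathcal J')\subset C_a(\mathcal J)$ if and only if $\mathcal E^b\mathcal J'\subset\mathcal E^a\mathcal J$. Apply one operator to $C_a(\mathcal J)$, with its index chosen to reach a colength at level $b$, and then apply the filter. The result simulates the operator $\mathcal J\mapsto\sum\mathcal J'$ in the following table.

| Operator applied | Level $b$ | Condition on $\mathcal J'$ | Change of colength on $Y$ | Name |
|---|---|---|---|---|
| $T$ | $a$ | $\mathcal J'\subset\mathcal J$ | $+d$ | $\mathsf T_d$ |
| $D$ | $a$ | $\mathcal E\mathcal J\subset\mathcal J'\subset\mathcal J$ | $+d$ | $\mathsf D_d$ |
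| $T$ | $a+1$ | $\mathcal J'\subset(\mathcal J:\mathcal E)$ | $-d$ | $\mathsf S_d$ |
| $D$ | $a+1$ | $\mathcal J\subset\mathcal J'\subset(\mathcal J:\mathcal E)$ | $-d$ | $\mathsf U_d$ |
| $U^f$ | $a$ | $\mathcal J\subset\mathcal J'\subset(\mathcal J:f)$ | $-d$ | $\mathsf U^f_d$ |

The first four operators are simulable. The fifth is simulated by a formula in the $T_j$ and $U^f_d$ that does not depend on $f$. The fourth row is the main point: a descending step in $R$ produces an ascending step on $Y$.

Put
$$e(\mathcal J)=\dim\mathcal O_Y/(\mathcal J+\mathcal E)=\dim\,(\mathcal J:\mathcal E)/\mathcal J.$$

**Lemma 3.** *The projection onto the sheaves in $\mathcal Y_m$ with a given value of $e$ is simulable.*

*Proof.* Let $\mathsf R_i$ send $\mathcal J$ to $(\mathcal J:\mathcal E)$ if $e(\mathcal J)=i$, and to $0$ otherwise. On each $\mathcal Y_n$ we have $\mathsf S_d=\sum_{i=d}^n\mathsf T_{i-d}\mathsf R_i$. By descending induction on $d$, every $\mathsf R_d$ is simulable.

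Consider $\mathsf R_m\mathsf D_m$ on $\mathcal Y_m$. A term $\mathcal J'$ of $\mathsf D_m\mathcal J$ satisfies $(\mathcal J':\mathcal E)\supset\mathcal J$, with equality exactly when $e(\mathcal J')=m$. So $\mathsf R_m\mathsf D_m$ is diagonal. Its eigenvalue counts the terms with $\mathcal J'\cap\mathcal E=\mathcal E\mathcal J$.

The sheaf $\mathcal J/\mathcal E\mathcal J$ on $E$ is the direct sum of a line bundle $\mathcal L$ and its torsion $\mathcal T=(\mathcal J\cap\mathcal E)/\mathcal E\mathcal J$, which has dimension $e=e(\mathcal J)$. We are counting subsheaves of colength $m$ that meet $\mathcal T$ in zero. These are the graphs of maps $\mathcal L'\to\mathcal T$, where $\mathcal L'\subset\mathcal L$ has colength $m-e$. Their number is
$$q^e\,\#\mathbb P^{m-e}(\mathbb F_q)=q^e+\dots+q^m.$$
This determines $e$, so interpolation finishes the proof. ∎

The simulable operator $\Delta=\mathsf U_1\mathsf T_1-\mathsf T_1\mathsf U_1$ is also diagonal, by the usual argument for differential posets [St]. For distinct sheaves in $\mathcal Y_n$, the intersection has colength $n+1$ if and only if the sum has colength $n-1$. So the off-diagonal terms cancel.

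Let $\mu_p$ be the minimal number of generators of the stalk $\mathcal J_p$. By (1), the eigenvalue of $\Delta$ is
$$\sum_{p\in E(\mathbb F_q)}\Big(\frac{q^{\mu_p}-1}{q-1}-\frac{q^{\mu_p-1}-1}{q-1}\Big)=\sum_{p\in E(\mathbb F_q)}q^{\mu_p-1}.\tag{4}$$

Call $\mathcal J$ *punctual* if its support is a single rational point $p$. Such sheaves correspond to the ideals of $\widehat{\mathcal O}_{Y,p}\cong R$. So they carry local operators $T_d$ and $D_d$.

**Lemma 4.** *The local operators $T_d$ on punctual sheaves are restrictions of simulable operators.*

*Proof.* By (2), it suffices to treat the local $D_d$. Take the expression for $D_d$ in terms of the $T_j$ and substitute $\mathsf T_j$ for $T_j$. Apply the result to a sheaf $\mathcal J$ supported at $p$. We obtain a combination of subsheaves $\mathcal J'\subset\mathcal J$.

Supports only grow along descending chains. Hence the punctual terms add up to the local $D_d\mathcal J$, and it remains to remove the other terms.

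The punctual terms contain $\mathfrak m_p\mathcal J$, so they satisfy $e(\mathcal J')\le e(\mathcal J)+1$. Using Lemma 3 on the input and the output, discard all terms that violate this inequality.

A surviving non-punctual term has exactly one further support point $p'$, which contributes $1$ to $e$. So $p'$ is rational and $\mathcal J'\not\subset\mathfrak m_{p'}^2$. By (1), $\mu_{p'}=2$. By (4), the eigenvalue of $\Delta$ on such a term is $2q-1+q^s$ for some $s\ge1$. On a punctual term it is $q+q^s$ for some $s\ge1$. These polynomials have different constant terms, so interpolation removes the non-punctual terms. ∎

*Proof of Proposition 2.* Start from $\mathfrak m^a=C_a(\mathcal O_Y)=D_a\cdots D_2\,\mathfrak m$ with $a$ large. Simulating $\mathsf T_1$ produces $\sum_{p\in E(\mathbb F_q)}\mathfrak m_p$.

On punctual sheaves, $\mathsf U_d$ is the local operator $U_d^z$, where the coordinate $z$ is a local equation of $E$. By Lemma 4 we can therefore simulate the word attached to $\omega$. Its mass is $(q+1)N_\omega(x)$. Hence
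$$N_\omega(x)\in W\quad\text{for all }\omega.\tag{5}$$

Now use $\mathsf U^f_d$ in place of $\mathsf U_d$. For each $\omega$ we obtain finitely many $\gamma_{\omega'}\in\mathbb K$, independent of $f$, such that
$$\sum_{p\in E(\mathbb F_q)}N_\omega(f_p)=\sum_{\omega'}\gamma_{\omega'}N_{\omega'}(f).\tag{6}$$
Here $f_p$ is the pullback of $f$ to $\widehat{\mathcal O}_{Y,p}\cong R$.

Let $\mathcal V$ be the $\mathbb K$-vector space with basis symbols $\langle i,j\rangle$ for $i\ge1$, $j\ge0$. Put $N_\omega\langle i,j\rangle=N_\omega(x^iy^j)$ and extend linearly. Up to units, the pullbacks of $x^iy^j$ at the $q+1$ rational points of $E$ are recorded by the linear map
$$\beta\langle i,j\rangle=\langle i+j,i\rangle+\langle i+j,j\rangle+(q-1)\langle i+j,0\rangle .$$
By (5) and (6), the subspace $\{\xi\in\mathcal V: N_\omega(\xi)\in W\text{ for all }\omega\}$ contains $\langle1,0\rangle$ and is stable under $\beta$.

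Let $\mathcal V_s$ be the span of the symbols with $i+j\ge s$. It is stable under $\beta$. Moreover,
$$\beta\mathcal V_s\subset\mathbb K\langle s,0\rangle+\mathcal V_{s+1},\qquad(\beta-q)\langle s,0\rangle=\langle s,s\rangle .$$
So $(\beta-q)\beta$ maps $\mathcal V_s$ into $\mathcal V_{s+1}$. It multiplies the sum of the coefficients by $q+1$.

Given $\omega$, take $s\ge\max n_i$ and put $\xi=((\beta-q)\beta)^s\langle1,0\rangle$. Every monomial occurring in $\xi$ lies in $\mathfrak m^s$, and so in every ideal of colength at most $s$. The conditions $I_{i+1}\subset(I_i:f)$ are then vacuous. Hence $(q+1)^sN_\omega(0)=N_\omega(\xi)\in W$. ∎

## 4. Storing points of $\mathbb P^1$

A *zigzag operator* is a $\mathbb K$-linear combination of words in the $T_d$ and $T_d^*$. By Proposition 2, applying one to $\mathfrak m$ gives a vector whose mass lies in $W$.

**Lemma 5.** *On ideals of a fixed colength at least $2$, the following are zigzag operators:*

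*(a) $D_d$, $D_d^*$, and the projection $\Pi_\mu$ onto the ideals with $\mu(I)=\mu$;*

*(b) the maps $I\mapsto\mathfrak mI$ and $I\mapsto(I:\mathfrak m)$, precomposed with $\Pi_\mu$;*

*(c) the projections onto $\{I=\mathfrak m(I:\mathfrak m)\}$ and onto $\{I=(\mathfrak mI:\mathfrak m)\}$.*

*Proof.* For $D_d$ and $D_d^*$, use (2) and its transpose. As in (4), $T_1^*T_1-T_1T_1^*$ is diagonal with eigenvalue $q^{\mu(I)-1}$. This gives $\Pi_\mu$. (In colength $1$, $\Pi_\mu$ is a scalar.)

The maps in (b) are $D_\mu\Pi_\mu$ and $D^*_{\mu-1}\Pi_\mu$. Since $\mathfrak m(I:\mathfrak m)\subset I\subset(\mathfrak mI:\mathfrak m)$, the equalities in (c) are detected by colength. So the two projections are
$$\sum_\mu D_{\mu-1}\Pi_{\mu-1}D^*_{\mu-1}\Pi_\mu\qquad\text{and}\qquad\sum_\mu D^*_\mu\Pi_{\mu+1}D_\mu\Pi_\mu.\qquad∎$$

By Lemmas 1 and 5, zigzag operators can raise and lower the level of $C_b(\mathcal J)$ freely in the range $b\ge\max(1,|\mathcal J|)$.

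For an effective divisor $A$ on $E$, let $\mathcal J_A\subset\mathcal O_Y$ be its ideal sheaf. These are exactly the sheaves with $e(\mathcal J)=|\mathcal J|$. If $A$ has degree $a\ge1$ and equation $f_A\in R_a$, put
$$I_A=C_a(\mathcal J_A)=(f_A)+\mathfrak m^{a+1}.$$

The projection $\Pi_{\rm div}$ from ideals of colength $\binom{a+1}2+a$ onto the $I_A$ is a zigzag operator. To obtain it, apply $\Pi_{a+1}$, which selects the ideals $C_a(\mathcal J)$ by Lemma 1(b). Then raise the level, select $e=a$ by Lemma 3, and lower the level again.

Call an operator on divisors *admissible* if it is the restriction of a zigzag operator under the encodings $A\mapsto C_b(\mathcal J_A)$. The choice of levels does not matter. Using $\mathsf T_1$, $\mathsf U_1$ and Lemma 3, we see that
$$\mathsf tA=\sum_{p\in E(\mathbb F_q)}(A+p),\qquad\mathsf uA=\sum_{p\in E(\mathbb F_q),\ p\le A}(A-p)$$
are admissible.

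For $i,j\ge0$, define $\mathsf e_{ij}A$ as follows. Sum over the rational points at which $A$ has multiplicity $j$, and change that multiplicity to $i$. Operations at different points commute, so
$$[\mathsf u,\mathsf t]=\mathsf e_{00},\qquad[\mathsf e_{0j},\mathsf u]=\mathsf e_{0,j+1},\qquad[\mathsf t,\mathsf e_{ij}]=\mathsf e_{i+1,j}-\mathsf e_{i,j-1},$$
where $\mathsf e_{i,-1}=0$. Hence every $\mathsf e_{ij}$ is admissible.

Let $\mathrm{Conf}_r$ be the set of $r$-tuples of distinct points of $\mathbb P^1(\mathbb F_q)$. Given distinct positive integers $m_1,\dots,m_r$, called *labels*, encode $(p_1,\dots,p_r)$ as $\sum m_ip_i$. On divisors of degree $\sum m_i$, the operator $\prod_i\mathsf e_{m_im_i}$ is the projection onto divisors of this form.

Call a function $\phi$ on $\mathrm{Conf}_r$ *computable* if multiplication by $\phi$ is, in this encoding, the restriction of an admissible operator. The choice of labels does not matter, since $\mathsf e_{m'm}$ replaces a label $m$ by an unused label $m'$. We have three basic properties.

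- The computable functions on $\mathrm{Conf}_r$ form a $\mathbb K$-algebra.
- Summing a computable function over its last variable gives a computable function. To see this, create the point with $\mathsf e_{m0}$, multiply, and erase the point with $\mathsf e_{0m}$.
- A computable function on $\mathrm{Conf}_0$ lies in $W$, because the zero divisor is encoded by $\mathfrak m$.

Therefore
$$\phi\text{ computable}\quad\Longrightarrow\quad\sum_{\mathbf p\in\mathrm{Conf}_r}\phi(\mathbf p)\in W.\tag{7}$$

## 5. Testing the stored points

For a subspace $V\subset R_a$, put $I_V=V+\mathfrak m^{a+1}$. Let $1\le t\le a-2$ and $\dim V=t+2$. Call $V$ *nodal* if
$$V=h\cdot(bR_t+\mathbb F_qv)$$
for nonzero forms $h\in R_{a-t-2}$, $b\in R_2$ and $v\in R_{t+2}$, with $v$ coprime to $b$.

**Lemma 6.** *The subspace $V$ is nodal if and only if*
$$\mu(I_V)=a,\qquad I_V\ne\mathfrak m(I_V:\mathfrak m),\qquad I_V\ne(\mathfrak mI_V:\mathfrak m).$$
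*In that case $V$ determines $h$ and $b$ up to scalars, and it determines the line spanned by $v$ in $R_{t+2}/bR_t$.*

*Proof.* For any space $V$ of forms of one degree, put $V^+=R_1V$. Let $V^-$ be the space of forms $g$ of one degree lower with $R_1g\subset V$. Since $xV\cap yV=xyV^-$,
$$\dim V^++\dim V^-=2\dim V.$$

We use a classical fact: *if $V\ne0$, then $\dim V^+\ge\dim V+1$, with equality only if $V=gR_{\dim V-1}$ for some form $g$.* The inequality holds because $xV\ne yV$. If equality holds and $\dim V\ge2$, then $\dim V^-=\dim V-1$. The inequality for $V^-$ then gives $V=(V^-)^+$, and induction applies.

Now $\mathfrak mI_V=I_{V^+}$ and $(I_V:\mathfrak m)=I_{V^-}$. In particular, $\mu(I_V)=a+2+\dim V-\dim V^+$. So the three conditions say
$$\dim V^+=t+4,\qquad(V^-)^+\subsetneq V\subsetneq(V^+)^-.$$

Suppose they hold. Then $\dim V^-=t$ and $\dim(V^-)^+\le t+1$, so $(V^-)^+=gR_t$ for some $g$. The space $(V^+)^-$ has dimension at least $t+3$, and its product with $R_1$ is $V^+$. So $(V^+)^-=hR_{t+2}$ for some $h$.

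It follows that $g=hb$ and $V=h(bR_t+\mathbb F_qv)$ with $v\notin bR_t$. A common factor of $b$ and $v$ would be a linear form $l$. It would give $V=hlR_{t+1}$, contradicting $\dim V^+=t+4$. Thus $V$ is nodal.

Conversely, let $V$ be nodal. Its greatest common divisor is $h$, so $V$ is not of the form $gR_{t+1}$. Hence $\dim V^+\ge t+4$, which forces $V^+=hR_{t+3}$. Then $\dim V^-=t$, which forces $V^-=hbR_{t-1}$. The three conditions and the uniqueness statement follow. ∎

For $\nu\in\mathbb Z^r$ with $\sum\nu_i=0$ and $\mathbf p\in\mathrm{Conf}_r$, let $F_\nu:\mathbb P^1\to\mathbb P^1$ be a rational function with divisor $\sum\nu_ip_i$. It is unique up to a scalar and has degree $n=\sum\max(\nu_i,0)$.

**Proposition 7.** *If $n\ge3$, the function $\mathbf p\mapsto\#\{i<j:F_\nu(p_i)=F_\nu(p_j)\}$ is computable.*

*Proof.* Use the labels $m_i=(2n+3)i$, and put $a=\sum m_i$ and $A=\sum m_ip_i$. Fix $j\in\{0,1,2\}$ and put $t=n+j-2\ge1$.

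**The operator.** Since $(I_A:\mathfrak m)=\mathfrak m^a$, the vector $D^*_{t+1}I_A$ is the sum of all $I_V$ with $f_A\in V\subset R_a$ and $\dim V=t+2$. By Lemmas 5 and 6, a zigzag operator selects the nodal $V$. Next apply $\Pi_{\rm div}T_{t+1}$. Finally project onto the divisors $A'=\sum m_i'p_i'$ with labels $m_i'=m_i-\nu_i$. These labels are distinct and positive.

The composite is admissible. The coefficient of $A'$ is the number of nodal $V$ of dimension $t+2$ that contain both $f_A$ and $f_{A'}$.

**The points do not move.** If this coefficient is nonzero, then $f_A$ and $f_{A'}$ share a factor $h$ of degree $a-n-j$. So the multiplicities of $A$ and $A'$ differ by at most $n+2$ at every point. The multiplicity of $A$ at $p'_i$ is thus within $2n+2$ of $m_i$. It is also a multiple of $2n+3$, so it equals $m_i$. Hence $p_i'=p_i$.

After restoring the labels, our operator is therefore multiplication by a computable function $g_j(\mathbf p)$.

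**The value of $g_j$.** Write $F_\nu=f_0/f_\infty$ with coprime forms of degree $n$. The common part of $A$ and $A'$ has multiplicity at least $2$ at every $p_i$. So choosing $h$ amounts to choosing an arbitrary effective divisor $L$ of degree $j$ supported on $\{p_1,\dots,p_r\}$. If $\lambda$ is its equation, then up to scalars
$$f_A=h\lambda f_0,\qquad f_{A'}=h\lambda f_\infty.$$

Let $B$ be the divisor of $b$. Trivialising $\mathcal O(1)$ on $B$ identifies $R_{t+2}/bR_t$ with the two-dimensional algebra $\mathcal O_B$. By Lemma 6, we must count the triples $(L,B,\Lambda)$ in which $\Lambda\subset\mathcal O_B$ is a line that is spanned by a unit and contains $\lambda f_0$ and $\lambda f_\infty$.

These two elements generate the ideal $(\lambda)\subset\mathcal O_B$. So $\lambda$ must be zero or a unit in $\mathcal O_B$.

- Suppose $\lambda$ is zero. Then $j=2$ and $B=L$, and any line spanned by a unit is allowed. These triples contribute $\kappa=\binom r2(q-1)+rq$.
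- Suppose $\lambda$ is a unit, that is, $L$ and $B$ are disjoint. Call $B$ *good* if $f_0$ and $f_\infty$ are linearly dependent in $\mathcal O_B$. If $B$ is good, they span a line, and this line is spanned by a unit because they generate the unit ideal. So there is exactly one $\Lambda$ if $B$ is good, and none otherwise.

Let $i(B)\in\{0,1,2\}$ be the number of points $p_i$ lying on $B$. The number of divisors $L$ disjoint from $B$ is the coefficient $[z^j](1-z)^{i(B)-r}$. Thus
$$g_j=\delta_{j,2}\,\kappa+\sum_{B\text{ good}}[z^j](1-z)^{i(B)-r}.$$
It follows that
$$g_2-rg_1+\tbinom r2g_0-\kappa=\sum_{B\text{ good}}[z^2](1-z)^{i(B)}=\#\{B\text{ good}:i(B)=2\}.$$
A divisor $B=p_i+p_{i'}$ with $i\ne i'$ is good exactly when $F_\nu(p_i)=F_\nu(p_{i'})$. ∎

We write $[\,\cdot\,]$ for the indicator of a condition.

**Lemma 8.** *Let $i\ne j$, and let $\nu\in\mathbb Z^r$ satisfy $\sum\nu_l=0$ and $\nu_i=\nu_j=0$. Then $[F_\nu(p_i)=F_\nu(p_j)]$ is computable.*

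*Proof.* Say $(i,j)=(1,2)$. First suppose that $n\ge3$ and that $\nu_l\ne0$ for all $l\ge3$. Apart from $\{1,2\}$, the pairs counted in Proposition 7 are the pairs of zeros and the pairs of poles. Their number is constant, so the claim holds in this case.

In general we may assume $\nu\ne0$, so that $r\ge4$. In a coordinate with $p_1=0$ and $p_2=\infty$, the condition reads $\mathbf p^\nu=1$, where $\mathbf p^\nu=\prod_{l\ge3}p_l^{\nu_l}$. Choose integers $\eta_3,\dots,\eta_r$ with sum $-1$ and $|\eta_l|\ge|\nu_l|+4$. Then
$$[\mathbf p^\nu=1]=\sum_{z\in\mathbb F_q^\times}[z\,\mathbf p^{\eta}=1]\,[z\,\mathbf p^{\eta+\nu}=1].$$
Each term with $z\in\{p_3,\dots,p_r\}$ is computable by the first case. The remaining terms are the sum over $z=p_{r+1}$ of a function on $\mathrm{Conf}_{r+1}$, and this function is computable by the first case. ∎

## 6. Proofs of Theorem A and its corollaries

### Nested Hilbert schemes

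We encode arithmetic in the manner of von Staudt and Mnëv. An *elementary condition* is an equation
$$u=v,\qquad uv=w,\qquad\text{or}\qquad u+v=1,$$
where each of $u,v,w$ is a variable or one of the constants $0,1$.

**Claim.** The number of solutions in $\mathbb F_q^s$ of a finite system of elementary conditions lies in $W$.

Partition $\mathbb F_q^s$ according to which of $0,1,z_1,\dots,z_s$ coincide. After adjoining the point $\infty$, each part becomes $\mathrm{Conf}_r/PGL_2(\mathbb F_q)$ for some $r\ge3$. On such a part:

- The truth of $u=v$ is constant.
- The truth of $uv=w$ is constant if one of $u,v,w$ is $0$. Otherwise the condition says that $\frac{(z-u)(z-v)}{(z-w)(z-1)}$ takes equal values at $0$ and $\infty$.
- The truth of $u+v=1$ is constant if $u$ or $v$ lies in $\{0,1\}$. Otherwise the condition says that $(z-u)(z-v)$ takes equal values at $0$ and $1$.

By Lemma 8, the indicator of the system is computable. Apply (7) and divide by $q^3-q$. This proves the claim.

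Addition can be expressed through elementary conditions by taking products, integer linear combinations and sums over auxiliary variables:
$$[w\ne0]\,[u+v=w]=(1-[w=0])\sum_{s,s'\in\mathbb F_q}[sw=u]\,[s'w=v]\,[s+s'=1],$$
$$[u+v=0]=1-\sum_{w\in\mathbb F_q}[w\ne0]\,[u+v=w].$$
So the number of solutions of any system of equations $u+v=w$ and $uv=w$ lies in $W$.

Every affine scheme of finite type over $\mathbb Z$ is given by such a system, once we introduce a variable for each intermediate sum and product. A general $X$ is a finite disjoint union of locally closed affine subschemes. Hence $\#X(\mathbb F_q)\in W$, which proves the first assertion of Theorem A.

### Parabolic subalgebras

It remains to show that each $N_{\mathbf n}$ lies in the $\mathbb K$-span $W'$ of the $c_{\mathbf d}$. For functions on isomorphism classes of finite-length $R$-modules, put
$$(\phi*\psi)(M)=\sum_{N\subset M}\phi(N)\psi(M/N),\qquad\int\phi=\sum_M\frac{\phi(M)}{|\mathrm{Aut}\,M|}.$$

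Let $1_d$ be the indicator of length $d$, and let $\epsilon_i$ be the indicator of $(R/\mathfrak m)^i$. A commuting nilpotent pair in $\mathfrak p_{\mathbf d}$ defines a module with a flag of submodules, so
$$c_{\mathbf d}=\int1_{d_1}*\dots*1_{d_\ell}.$$
The proof of (2) gives $\sum_i(-1)^iq^{\binom i2}1_{d-i}*\epsilon_i=0$ for $d\ge1$. So each $\epsilon_i$ lies in the $\mathbb K$-algebra generated by the $1_d$.

Put $\mu(N)=\dim N/\mathfrak mN$. The Koszul complex gives
$$\dim\mathrm{Ext}^1(R/\mathfrak m,N)-\dim\mathrm{Hom}(R/\mathfrak m,N)=\mu(N).$$
By Riedtmann's formula [Ri], the extensions of $Q$ by $N$ have total weight
$$\frac{|\mathrm{Ext}^1(Q,N)|}{|\mathrm{Hom}(Q,N)|\,|\mathrm{Aut}\,N|\,|\mathrm{Aut}\,Q|}.$$
Therefore
$$\int\phi*\epsilon_i=\frac1{|GL_i(\mathbb F_q)|}\int q^{i\mu}\phi .$$

Take $\phi=1_{n_\ell-n_{\ell-1}}*\dots*1_{n_2-n_1}*1_{n_1}$. The left side lies in $W'$ for every $i\ge0$. By interpolation, $\int[\mu=1]\,\phi\in W'$.

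The cyclic modules $R/I$ of length $n_\ell$ are pairwise non-isomorphic, and each has $q^{n_\ell-1}(q-1)$ automorphisms. Moreover, $\phi(R/I)$ counts the chains with $I_\ell=I$. So
$$N_{\mathbf n}=q^{n_\ell-1}(q-1)\int[\mu=1]\,\phi\in W'.$$
This completes the proof of Theorem A. ∎

### Proof of Corollary B

(1) Let $\mathcal Q_p$ be the class of functions that, for some $m\ge1$, agree with a rational function of $q$ at $q=p^r$ for all large multiples $r$ of $m$. This is a $\mathbb K$-algebra. It contains every function that is PORC on the powers of $p$, and it is stable under $\phi(q)\mapsto\phi(q^j)$.

Let $X$ be an elliptic curve over $\mathbb F_p$, and put $a_r=p^r+1-\#X(\mathbb F_{p^r})$. Suppose the point count of $X$ lay in $\mathcal Q_p$. A rational function that is $O(\sqrt q)$ is bounded at infinity. So the Hasse bound would make $a_r$ bounded along the multiples of some $m$. This contradicts $a_{2r}=a_r^2-2p^r$. By Theorem A, some $N_{\mathbf n}$ and some $c_{\mathbf d}$ lie outside $\mathcal Q_p$.

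(2) Katz [Ka] proved that two integer combinations of separated schemes of finite type over $\mathbb Z$ with the same point counts over all finite fields have the same Hodge–Deligne polynomial. So the identity of Theorem A holds for these polynomials, with $q=uv$.

Take for $X$ a model of the $g$-th power of an elliptic curve over $\mathbb Q$. The left side is $\alpha(uv)(1-u)^g(1-v)^g$, which contains a monomial $u^iv^j$ with $i-j=g$. Hence so does the polynomial of some $\mathrm{Hilb}_0^{\mathbf n}$. A class in $\mathbb Z[\mathbb L]$ would give a polynomial in $uv$.

(3) Apply Theorem A to a model of the given variety $X$. By the trace formula and Chebotarev's theorem, the identity holds in the Grothendieck group of $l$-adic Galois representations, with $q$ acting as the twist by $\mathbb Q_l(-1)$. This group is free over $\mathbb Z[q^{\pm1}]$, with one basis element for each twist class of irreducible representations.

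By purity, nothing cancels in $\sum(-1)^iH^i(X)$. So the given twist class has a nonzero coefficient on the left side, and hence in some term on the right. ∎

### Proof of Corollary C

Fix $p$ and $\ell$. We use the first theorem in the introduction of [Mo], for the linearly oriented quiver with $\ell$ vertices. Combined with Burnside's lemma, it gives a single series $\mathsf A$ such that
$$\sum_{\mathbf d}c_{\mathbf d}t^{\mathbf d}=\mathrm{Exp}\Big(\frac{\mathsf A}{q-1}\Big),\qquad\sum_{\mathbf d}\rho_{\mathbf d}t^{\mathbf d}=\mathrm{Exp}(\mathsf A),\qquad\sum_{\mathbf d}k_{\mathbf d}t^{\mathbf d}=\mathrm{Exp}\big((q-1)\mathsf A\big).$$
Here $\mathbf d$ runs over $\mathbb N^\ell$, the coefficients are functions on the powers of $p$, and $\mathrm{Exp}\,F(q,t)=\exp\sum_{j\ge1}F(q^j,t^j)/j$.

Both $\mathrm{Exp}$ and its inverse preserve series with coefficients in $\mathcal Q_p$. So if one of the three series has all its coefficients in $\mathcal Q_p$, then all three do. We showed above that some $c_{\mathbf d}$ lies outside $\mathcal Q_p$. ∎

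## 7. Proof of Theorem D

The argument compares maps out of a submodule with maps into its quotient, as in the comparison of Hilbert schemes with stable pairs [ST].

Let $R=\mathbb C[[x,y]]$, let $I\subset R^r$ have finite colength, and let $M$ have length $d$. A free resolution $0\to R^b\to R^{b+r}\to I\to0$ gives
$$\dim\mathrm{Hom}(I,M)-\dim\mathrm{Ext}^1(I,M)=rd.$$
By Serre duality, $\mathrm{Ext}^1(I,M)=\mathrm{Ext}^2(R^r/I,M)\cong\mathrm{Hom}(M,R^r/I)^*$. Hence
$$\dim\mathrm{Hom}(I,M)=rd+\dim\mathrm{Hom}(M,R^r/I).\tag{8}$$

Let $\mathcal M_d$ be the stack of $R$-modules of length $d$. We work in the motivic Hall algebra $\bigoplus_dK(\mathrm{St}/\mathcal M_d)$, which is an algebra over $K(\mathrm{St}/\mathbb C)=\mathcal K$ [Bd]. Submodules are written on the left. Put $1_d=[\mathcal M_d\to\mathcal M_d]$ and
$$G_d=\sum_{n\ge0}t^n\,[Q^r_{n,n+d}\to\mathcal M_d],\qquad(I\supset J)\mapsto I/J.$$

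Consider the stacks of triples $(I,M,I\to M)$ and $(I,M,M\to R^r/I)$, weighted by $t^n$ where $n$ is the colength of $I$. Stratify both by the length $j$ of the image.

- In the first stack the image is $I/J\subset M$. So its class is $\sum_jG_j*1_{d-j}$.
- In the second stack the image is a quotient $I'/I$ of $M$, where $I'$ has colength $n-j$. So its class is $\sum_jt^j\,1_{d-j}*G_j$.

Over a suitable stratification of $Q^r_n\times\mathcal M_d$, both stacks are vector bundles. By (8), their ranks differ by $rd$. So the first class is $\mathbb L^{rd}$ times the second. Separating the terms with $j=d$ gives
$$(1-\mathbb L^{rd}t^d)\,G_d=\sum_{j<d}\big(\mathbb L^{rd}t^j\,1_{d-j}*G_j-G_j*1_{d-j}\big).$$

The series $G_0=\sum_n[Q_n^r]t^n$ is a scalar. By induction, $G_d=G_0P_d/\prod_{j=1}^d(1-\mathbb L^{rj}t^j)$, where $P_0=1$ and
$$P_d=\sum_{j<d}\big(\mathbb L^{rd}t^j\,1_{d-j}*P_j-P_j*1_{d-j}\big)\prod_{j<i<d}(1-\mathbb L^{ri}t^i).$$
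Again by induction, the $j$-th summand has degree in $t$ at most $\binom j2+j+\sum_{j<i<d}i=\binom d2$.

Let $\mathcal F\to\mathcal M_K$ be the stack of modules with a chain of quotients of lengths $k_1,\dots,k_s$. Apply the $\mathcal K$-linear map
$$[Z\to\mathcal M_K]\mapsto[Z\times_{\mathcal M_K}\mathcal F]\in\mathcal K.$$
It sends $G_K$ to the left side of Theorem D, and it sends $P_K$ to the required polynomial $P$. ∎

For $r=1$ and the nestings $(n,n+1,n+2)$, the recursion gives $P=1+\mathbb L$, in agreement with [Bo]. For $(n,n+2)$ it gives $P=1+\mathbb L-\mathbb Lt$, which specialises to the numerator $2-t$ of [FGLR].

## 8. Proof of Theorem E

As in [GGGL], we use Iarrobino's method of exhibiting a family of excessive dimension.

Let $h=(1,2,\dots,d,h_d,h_{d+1},\dots)$ be a finitely supported sequence with $d=h_{d-1}\ge h_d\ge h_{d+1}\ge\cdots$, and let $|h|$ be its sum. By Briançon [Br] and Iarrobino [Ia], the ideals of $\mathbb C[[x,y]]$ with Hilbert–Samuel function $h$ form a nonempty variety of dimension
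$$|h|-d-\sum_{i\ge d}\binom{h_{i-1}-h_i}2.$$

Take $h=(1,2,\dots,5c,4c,3c,2c,c)$. These ideals have colength $25c(c+1)/2$. They form a family of dimension $10c(c+1)$, and they satisfy
$$\mathfrak m^{5c+4}\subset I\subset\mathfrak m^{5c}.$$

So any three such ideals with $c=9,10,11$ are automatically nested. Their colengths are $1125$, $1375$ and $1650$. The triples form a family of dimension
$$900+1100+1320=3320.$$
The open subset of $S^{[1125,1375,1650]}$ where the largest subscheme is reduced is nonempty and has dimension $3300$. Hence the scheme is reducible. ∎
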